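\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{cite}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newcommand{\bigO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title{Recognizing Triangulated and Kite-Augmented 1-Planar Graphs in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Triangulated and Kite-Augmented 1-Planar Graphs}
\institute{}
\maketitle

\begin{abstract}
A graph is kite-augmented 1-planar if it can be drawn with at most one crossing per edge so that the end vertices of any two crossing edges induce $K_4$. These graphs are exactly the 4-map graphs, and they include the triangulated 1-planar graphs. The fastest published recognition algorithms for both classes take cubic time.

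We show that kite-augmented 1-planar graphs, triangulated 1-planar graphs, and hole-free 4-map graphs can be recognized in deterministic linear time. The algorithm also finds a drawing of the required kind with the fewest crossings. It rests on a uniqueness theorem: in a 5-connected graph with $n\geq 17$ vertices and maximum degree at most $n-3$, all such drawings without avoidable crossings have the same pairs of crossing edges. The degree bound is tight.
\end{abstract}

\section{Introduction}

The 1-planar graphs of Ringel~\cite{Ringel} are among the most studied graphs beyond planarity. They are the graphs that have a drawing in which no edge is crossed twice. Such a graph has at most $4n-8$ edges~\cite{BSW}, and it is called \emph{optimal} if it has exactly this many. In contrast to planarity, 1-planarity is NP-complete~\cite{GB,KM}, so efficient recognition can be expected only for subclasses.

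Two subclasses arise from completing a drawing. A 1-planar drawing is \emph{kite-augmented} if the four end vertices of any two crossing edges are pairwise adjacent. It is \emph{triangulated} if all its faces are triangles. A graph receives either name if it has such a drawing. Kite-augmented graphs are also known as crossing-augmented~\cite{B15} or locally maximal~\cite{Fabrici}. All triangulated and all maximal 1-planar graphs are kite-augmented.

The same classes appear in the theory of map graphs of Chen, Grigni, and Papadimitriou~\cite{CGP98,CGP02}. A map consists of closed disks on the sphere with disjoint interiors, and two disks are adjacent in its graph if they share a point. In a \emph{$4$-map} at most four disks share any point, and a map is \emph{hole-free} if it covers the sphere. The 4-map graphs are the kite-augmented 1-planar graphs~\cite{B15,B19}. For $n\geq4$, the 3-connected hole-free 4-map graphs are the triangulated 1-planar graphs~\cite{CGP02,CGP06}.

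Chen et al.\ announced a cubic-time recognition algorithm in 1998~\cite{CGP98} and gave the details for hole-free 4-maps in~\cite{CGP06}. Brandenburg~\cite{B19} obtained the same bound for 4-maps with holes. He later reported errors in the algorithm of~\cite{CGP06} and repaired it, again in cubic time~\cite{B23}. These algorithms search repeatedly for one of many kinds of separators and simplify the graph there. Thorup's algorithm for general map graphs~\cite{Thorup} has a far larger exponent and does not control how many disks meet at a point. Linear time has been reached under additional assumptions: for optimal 1-planar graphs~\cite{B18}, for optimal NIC-planar graphs~\cite{NIC}, for bounded treewidth~\cite{ABDGMT}, and for a given rotation system~\cite{EHKLSS,B15}. We reach it without such assumptions, see Table~\ref{tab:results}.

\begin{table}[tb]
\caption{Time needed for recognition. Results of this paper carry an asterisk.}
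\label{tab:results}
\centering
\setlength{\tabcolsep}{5pt}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l|l|l}
class & earlier & now\\ \hline
optimal 1-planar & $\bigO(n)$ \cite{B18} & \\
optimal NIC-planar & $\bigO(n)$ \cite{NIC} & \\
triangulated 1-planar & $\bigO(n^3)$ \cite{CGP06,B23} & $\bigO(n)$ (*)\\
hole-free 4-map & $\bigO(n^3)$ \cite{CGP06,B23} & $\bigO(n)$ (*)\\
kite-augmented 1-planar (4-map) & $\bigO(n^3)$ \cite{B19} & $\bigO(n)$ (*)
\end{tabular}
\end{table}

Fast recognition is closely tied to the uniqueness of embeddings. Schumacher~\cite{Schumacher} proved that 5-connected optimal 1-planar graphs are uniquely embeddable, except for the extended wheel graphs, and Suzuki~\cite{Suzuki} treated all optimal 1-planar graphs. Brandenburg~\cite{B23} obtained uniqueness for 6-connected triangulated 1-planar graphs, with the same exceptions. We prove that the crossings of a kite-augmented drawing are determined already by 5-connectivity, even if the drawing has large faces.

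Our starting point is the method of Bachmaier et al.~\cite{NIC} for optimal NIC-planar graphs. They decide for each $K_4$ separately, from the way it overlaps other $K_4$s, whether it is drawn with a crossing. They then replace the selected $K_4$s by stars and run one planarity test. Their criterion is that some edge lies in no other $K_4$. It comes from the observation that two paths around a crossing which join opposite corners must cross each other. The criterion fails for our graphs, but the observation yields a substitute. What the substitute leaves undecided lies in the neighborhood of a single vertex, so the decisions can be made within a bounded number of breadth-first search layers, in the manner of Baker~\cite{Baker}. A decomposition of Korhonen~\cite{Korhonen} removes the connectivity assumption. We do not use the algorithms of~\cite{CGP06,B19,B23}.

Definitions and tools are collected in Sect.~\ref{sect:prelim}. We determine the crossings of 5-connected graphs in Sect.~\ref{sect:kites} and compute them in Sect.~\ref{sect:five}. The general algorithm is given in Sect.~\ref{sect:recognition} and is applied to triangulated graphs and hole-free maps in Sect.~\ref{sect:triangulated}. Sect.~\ref{sect:conclusion} lists open problems.

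\section{Preliminaries}
\label{sect:prelim}

Graphs $G=(V,E)$ are simple and have $n$ vertices and $m$ edges. We identify a clique with its vertex set. For $A\subseteq V$, let $N(A)$ be the set of vertices outside $A$ with a neighbor in $A$, and let $N[A]=A\cup N(A)$. Drawings are on the sphere, and adjacent edges do not cross.

Let $\cX$ be a set of $K_4$s of $G$. The graph $G_\cX$ is obtained by deleting all edges that lie in a member of $\cX$ and adding, for each $K\in\cX$, a node $z_K$ adjacent to the four vertices of $K$. We call $\cX$ a \emph{kite system} if $G_\cX$ is planar.

We also use the bipartite description of maps from~\cite{CGP02}. Let $\cW$ be a family of cliques of size at most four, with repetitions allowed, such that every edge lies in a member. Its \emph{incidence graph} has the vertices of $G$ and, for each member $W$, a node $z_W$ adjacent to the vertices of $W$. A \emph{witness} is such a family together with a planar embedding of its incidence graph. Its members of size four are its \emph{kites}. We write $K=(a,b,c,d)$ if the vertices of a kite $K$ appear in this order around $z_K$. Then $ac$ and $bd$ are the \emph{diagonals} of $K$, and the other four edges are its \emph{sides}.

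\begin{lemma}\label{lem:equiv}
A graph is kite-augmented 1-planar if and only if it has a kite system, and if and only if it has a witness. The smallest size of a kite system is the smallest number of crossings in a kite-augmented 1-planar drawing.
\end{lemma}
\begin{proof}
The $K_4$s at the crossings of a kite-augmented drawing form a kite system, with crossing points as the nodes $z_K$. A kite system $\cX$ together with the edges that lie in no member of $\cX$ is a witness. Given a witness, choose for each edge $uv$ a member $W$ that contains it. Draw $uv$ through $z_W$ if it is a diagonal of $W$. Otherwise $u$ and $v$ are consecutive around $z_W$, and we draw $uv$ without crossings next to the path $u z_W v$. The result is a kite-augmented drawing with at most one crossing per kite.
\qed
\end{proof}

Every 1-planar graph is 7-degenerate, which can be tested in linear time. In a degeneracy order each vertex has at most seven later neighbors. Hence a 7-degenerate graph has $\bigO(n)$ $K_4$s, they can be listed in linear time, and adjacency can be tested in constant time. Planarity is tested in linear time as well~\cite{HT74}. We need three further results.

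\begin{proposition}[\cite{DEW}]\label{prop:radius}
A 1-planar graph of radius $r$ has treewidth less than $12(2r+1)$.
\end{proposition}

\begin{proposition}[\cite{Bodlaender,Courcelle,ALS}]\label{prop:mso}
Fix an integer $w$ and a formula $\varphi(X)$ of monadic second-order logic (MSO) with vertex and edge sets. There is a linear-time algorithm that, given a labeled graph, reports that its treewidth exceeds $w$, or reports that no set satisfies $\varphi$, or returns a smallest set that satisfies $\varphi$.
\end{proposition}

In a tree decomposition with bags $\beta_t$, the \emph{adhesion set} of a tree edge $st$ is $\beta_s\cap\beta_t$.

\begin{proposition}[\cite{Korhonen}]\label{prop:lean}
There is a deterministic linear-time algorithm that computes a tree decomposition of a graph $G$ in which all adhesion sets have size at most four and every bag $\beta_t$ has the following property.
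\begin{enumerate}[\upshape(L)]
\item If $X\subseteq\beta_t$ and $|X|\leq4$, then all vertices of $\beta_t\setminus X$ lie in the same component of $G-X$.
\end{enumerate}
\end{proposition}

Korhonen computes a $k$-lean tree decomposition in time $k^{\bigO(k^2)}n+\bigO(m)$, and we take $k=5$. In such a decomposition the adhesion sets have size less than $k$, and no set of size less than $\min(k,|X_1|,|X_2|)$ meets all paths between two subsets $X_1,X_2$ of one bag. Property (L) is the case $X_1=X\cup\{u\}$, $X_2=X\cup\{v\}$.

\section{The Kites of 5-Connected Graphs}
\label{sect:kites}

We call a graph \emph{thick} if it is 5-connected, has $n\geq17$ vertices, and has maximum degree at most $n-3$. Throughout this section, $G$ is thick. The degree bound is used only in Lemma~\ref{lem:pivot}.

A \emph{kite embedding} is a 1-planar drawing in which the four faces at every crossing are triangles. Each crossing then lies in an otherwise empty quadrilateral of four uncrossed edges. We call this configuration a kite, too. An uncrossed edge is a side of at most two kites.

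\begin{lemma}\label{lem:normal}
In a witness of $G$, a diagonal of a kite lies in no other member. Moreover, $G$ has a kite embedding with the same kites and diagonals as the witness.
\end{lemma}
\begin{proof}
Let $K=(u,x,v,y)$ be a kite, and suppose that another member $W$ contains $u$ and $v$. The cycle $u z_K v z_W$ separates $x$ from $y$. Let $A$ and $B$ be the sets of vertices of $G$ strictly on its two sides. Every edge between $A$ and $B$ lies in $K$ or in $W$, so there are at most two such edges. Their ends in $A$, together with $u$ and $v$, separate the rest of $A$ from $B$. Thus $|A|\leq2$. Likewise $|B|\leq2$, which contradicts $n\geq17$.

Now draw $G$ as in Lemma~\ref{lem:equiv}. By the first part, the diagonals of every kite cross at its node and all other edges are uncrossed. Let $ab$ be a side of a kite $K$. The edge $ab$ and the two segments from $a$ and $b$ to $z_K$ form a closed curve, and the other two vertices of $K$ lie on the same side of it. A vertex on the opposite side would be separated from them by $\{a,b\}$. So the opposite side is a triangular face.
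\qed
\end{proof}

Two edges of a $K_4$ cross each other in a kite embedding only if this $K_4$ is a kite. Every other $K_4$ is drawn as a plane tetrahedron, whose edges may be crossed by other edges. The next definition describes the trace that a tetrahedron leaves in the abstract graph. It is related to the separating triangles of~\cite{CGP06} and the separating tripods of~\cite{B23}.

\begin{definition}\label{def:split}
A $K_4$ $Q$ is \emph{splittable} if there are a vertex $d\in Q$ and a partition of $V\setminus T$, where $T=Q\setminus\{d\}$, into sets $I$ and $O$ such that $d\in I$, $I\neq\{d\}$, and the set $F$ of edges between $I$ and $O$ has the following properties.
\begin{enumerate}[\upshape(S1)]
\item The edges of $F$ can be assigned to distinct edges of the triangle $T$ so that each forms a $K_4$ with the edge it is assigned to.
\item No vertex of $I\setminus\{d\}$ is incident to two edges of $F$.
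\item Some vertex of $O$ is incident to no edge of $F$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:tetra}
Let $Q$ be a $K_4$ that is not a kite of a kite embedding $\cE$. Then $Q$ is splittable, or there is a vertex $d\in Q$ such that every edge from $d$ to $V\setminus Q$ crosses an edge of the triangle $Q\setminus\{d\}$ in $\cE$.
\end{lemma}
\begin{proof}
The edges of $Q$ divide the sphere into four triangular regions. One of them contains at least four of the remaining $n-4\geq13$ vertices. Let $T$ be its boundary and let $O$ be the set of vertices in it. Let $d$ be the fourth vertex of $Q$ and put $I=V\setminus(T\cup O)$. Every edge between $I$ and $O$ crosses an edge of $T$. This gives (S1), and (S3) follows from $|O|\geq4$.

Suppose that $x\in I$ is incident to two edges of $F$, which cross the edges $qr$ and $qs$ of $T$. Then $qx$ is a side of both kites. In the rotation at $q$, it is therefore next to both $qr$ and $qs$, and it is the only edge that leaves $q$ on the side of $T$ containing $I$. The edge $qd$ leaves $q$ on that side, so $x=d$. This proves (S2). If $I\neq\{d\}$, then $Q$ is splittable. If $I=\{d\}$, the second alternative holds.
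\qed
\end{proof}

The following lemma replaces the criterion of~\cite{NIC}. As there, we consider two paths around a kite.

\begin{lemma}\label{lem:kite}
No kite of a kite embedding is splittable.
\end{lemma}
\begin{proof}
Suppose that the kite $Q=(a,b,c,d)$ is splittable with $T=\{a,b,c\}$ and sets $I\ni d$, $O$, and $F$. Let $Y$ be the set of ends of edges of $F$ in $O$. Note that an edge of $Q$ can be crossed only by another edge of $Q$.

\emph{The graphs $G[I]$ and $G[O]$ are connected.} Otherwise one of them has two components. As $|F|\leq3$, one of these components is incident to at most one edge of $F$. It has at most four neighbors, and they separate it from the other component.

\emph{The graph $G[O]$ is connected by uncrossed edges.} Let an edge $uu'$ of $G[O]$ be crossed by $st$. A vertex of $\{s,t\}\cap I$ is adjacent to both $u$ and $u'$, so it equals $d$ by (S2). If neither $s$ nor $t$ were in $O$, then $st$ would thus be an edge of $Q$, which is impossible. Hence $uu'$ can be bypassed within $O$ along two sides of its kite.

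\emph{The vertex $b$ has a neighbor in $I\setminus\{d\}$.} Otherwise the only edge of $F$ that can have an end in $I\setminus\{d\}$ is the one assigned to $ac$, since the ends of the other edges are adjacent to $b$. Then the neighbors of the nonempty set $I\setminus\{d\}$ are among $a$, $c$, $d$, and one vertex of $O$. These vertices separate it from $b$.

Consequently there is a path from $b$ to $d$ through $I$ that avoids the edge $bd$. Suppose that both $a$ and $c$ have an uncrossed edge to $O$. Then there is a path of uncrossed edges from $a$ to $c$ through $O$. Together with $ac$ it forms a closed curve that is crossed only by $bd$, and this curve separates $b$ from $d$. This is a contradiction. By symmetry we may therefore assume that all edges from $c$ to $O$ are crossed.

Let $cw$ with $w\in O$ be crossed by $st$. The sides $cs$ and $ct$ are uncrossed, so $s,t\notin O$. Since $st$ is not an edge of $Q$, at least one of $s,t$ lies in $I$, and hence $w\in Y$. Thus $c$ has no neighbor in $O\setminus Y$. This set is nonempty by (S3), and $\{a,b\}\cup Y$ separates it from $d$. Therefore $|Y|=3$. So $F$ consists of three edges with distinct ends in $O$.

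It follows that, for every such $w$, only one of $s,t$ lies in $I$. The other lies in $T$ and is joined to $c$ by an uncrossed edge, so it is $b$. Hence $w$ is the vertex opposite $c$ in the unique kite other than $Q$ with side $bc$. We conclude that $c$ has at most one neighbor in $O$. But the edges of $F$ assigned to $ac$ and $bc$ end in two distinct neighbors of $c$ in $O$, a contradiction.
\qed
\end{proof}

It remains to decide the $K_4$s that are not splittable. For this we record the properties of a kite embedding that we need, without reference to a drawing. A \emph{candidate} is a pair $\{e,f\}$ of disjoint edges whose ends form a $K_4$, called its \emph{span}. Let $\cY$ be a set of candidates. A $K_4$ is \emph{spanned in $\cY$} if it is the span of a member of $\cY$. A vertex $d$ of a $K_4$ $Q$ is a \emph{$\cY$-center} of $Q$ if, for every neighbor $y\notin Q$ of $d$, there is an edge $e$ of $Q\setminus\{d\}$ with $\{dy,e\}\in\cY$.

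\begin{definition}
The set $\cY$ is \emph{coherent at} a $K_4$ $Q$ if the following holds.
\begin{enumerate}[\upshape(C1)]
\item If $Q$ is the span of $\{e,f\}\in\cY$, then $Q$ is not splittable, and neither $e$ nor $f$ lies in the span of another member of $\cY$.
\item If $Q$ is not spanned in $\cY$, then $Q$ is splittable or has a $\cY$-center.
\end{enumerate}
\end{definition}

A crossed edge of a kite embedding lies in only one kite. So Lemmas~\ref{lem:tetra} and~\ref{lem:kite} give:

\begin{corollary}\label{cor:coherent}
The set of pairs of crossing edges of a kite embedding is coherent at every $K_4$.
\end{corollary}

Coherence near a $K_4$ is enough to decide whether it is a kite.

\begin{lemma}\label{lem:pivot}
Let $Q$ be a $K_4$, and let $\cY$ and $\cZ$ be coherent at every $K_4$ that meets $N[Q]$. Then $Q$ is spanned in $\cY$ if and only if it is spanned in $\cZ$.
\end{lemma}
\begin{proof}
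Suppose that $Q$ is spanned in $\cY$ and not in $\cZ$. By (C1) it is not splittable, so by (C2) it has a $\cZ$-center $d$. Let $dp$ be the edge at $d$ of the member of $\cY$ that spans $Q$. We shall show that $p$ has degree at least $n-2$. Coherence is applied only to $K_4$s that contain $p$ or a neighbor of $p$.

Let $\cU\in\{\cY,\cZ\}$, and let $h$ be a $\cU$-center of a $K_4$ $R$ that contains $p$. The vertex $h$ has at least two neighbors $y\notin R$. By (C1), distinct edges $hy$ are paired in $\cU$ with distinct edges of $R\setminus\{h\}$. Two such edges cover the triangle $R\setminus\{h\}$. So every edge of $R$ at $h$ lies in the span of a member of $\cU$ without belonging to that member. By (C1) again,
\begin{equation}\label{eq:center}
\text{no edge of $R$ at $h$ belongs to a member of $\cU$.}
\end{equation}

Call a vertex $v$ a \emph{pivot} if, for some ordering $(\cY_v,\cZ_v)$ of the two sets $\cY$ and $\cZ$, there is a candidate $\{vp,ac\}\in\cY_v$ such that $v$ is a $\cZ_v$-center of its span $Q_v$. The ordering is unique by~\eqref{eq:center}, and the candidate is unique by (C1). We call $a$ and $c$ the \emph{mates} of $v$. The mate $a$ is \emph{linked} if $\{pa,vy\}\in\cZ_v$ for some $y\notin Q_v$, and likewise for $c$. The vertex $d$ is a pivot.

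\emph{Claim. In this situation $a$ is a pivot with mates $v$ and $y$, and $v$ is a linked mate of $a$.}

The clique $K=\{p,a,v,y\}$ is spanned in $\cZ_v$, so it is not splittable. It contains $vp$ and differs from $Q_v$, so by (C1) it is not spanned in $\cY_v$. Hence it has a $\cY_v$-center $h$. Since $vp$ belongs to a member of $\cY_v$, \eqref{eq:center} gives $h\notin\{v,p\}$. If $h=y$, then an edge of the triangle $\{p,a,v\}$ is paired in $\cY_v$ with an edge at $y$. That edge of the triangle also lies in $Q_v$, the span of a different member of $\cY_v$, contrary to (C1). Thus $h=a$, and $a$ is a pivot with $(\cY_a,\cZ_a)=(\cZ_v,\cY_v)$ and $Q_a=K$. Finally, $\{pv,ac\}\in\cZ_a$ and $c\notin K$, so $v$ is a linked mate of $a$. This proves the claim.

Join each pivot to its linked mates. By the claim this defines an undirected graph of maximum degree two on the pivots. Let $\Pi$ be its component that contains $d$. It has at least $|\Pi|-1$ edges. So there are at most two pairs that consist of a vertex of $\Pi$ and one of its mates that is not linked. Let $M$ consist of $p$, the vertices of $\Pi$, and all their mates. Then $|M\setminus\Pi|\leq3$, and $p$ is adjacent to all other vertices of $M$.

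Let $v\in\Pi$ have mates $a,c$ and a neighbor $s\notin M$. Then $vs$ is paired in $\cZ_v$ with $pa$, $pc$, or $ac$. In the first two cases the claim makes $s$ a mate of a vertex of $\Pi$, which is excluded. Hence $\{vs,ac\}\in\cZ_v$. By (C1), $s$ is therefore the only neighbor of $v$ outside $M$. Moreover, $s$ is adjacent to both mates of $v$. Since $\Pi$ is connected, the same $s$ is the only neighbor outside $M$ of every vertex of $\Pi$.

Thus at most one vertex outside $M$ has a neighbor in $\Pi$, and $|N(\Pi)|\leq4$. As $G$ is 5-connected, $V=N[\Pi]$. So at most one vertex lies outside $M$, and $p$ has degree at least $n-2$. This contradicts the thickness of $G$.
\qed
\end{proof}

\begin{lemma}\label{lem:diagonals}
If two kite embeddings of $G$ have the same set $\cX$ of kites, then each kite has the same diagonals in both.
\end{lemma}
\begin{proof}
Suppose that a kite $K$ is $(a,b,c,d)$ in the first embedding and $(a,c,b,d)$ in the second. Both induce planar embeddings of $G_\cX$. There are no two disjoint paths from $\{a,d\}$ to $\{b,c\}$ in $G_\cX-z_K$: the first embedding excludes the pairing $ac,db$, and the second excludes the pairing $ab,dc$. By Menger's theorem, a single node $w$ of $G_\cX-z_K$ meets all such paths. Let $A$ be the set of vertices of $G$ that can be reached from $\{a,d\}\setminus\{w\}$ in $G_\cX-z_K-w$, and put $B=V\setminus(A\cup\{w\})$. Both sets are nonempty.

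If $w\in V$, then all edges of $G$ between $A$ and $B$ lie in $K$. So $\{a,d,w\}$ separates $A\setminus\{a,d\}$ from $B$, and $A\subseteq\{a,d\}$. Likewise $B\subseteq\{b,c\}$, and $n\leq5$.

If $w=z_{K'}$, then all edges between $A$ and $B$ lie in $K$ or in $K'$. By symmetry let $|K'\cap A|\leq2$. Then 5-connectivity gives $A=\{a,d\}\cup(K'\cap A)$. If $|K'\cap A|=2$, the same applies to $B$, and $n\leq8$. Otherwise $|A|\leq3$, and one of $a,d$ is not in $K'$. This vertex and all its neighbors lie in $K\cup A$, so its degree is at most four. Each case is a contradiction.
\qed
\end{proof}

Lemma~\ref{lem:normal}, Corollary~\ref{cor:coherent}, and Lemmas~\ref{lem:pivot} and~\ref{lem:diagonals} together yield the main result of this section.

\begin{theorem}\label{thm:unique}
Let $G$ be a 5-connected graph with $n\geq17$ vertices and maximum degree at most $n-3$. Then all witnesses of $G$ have the same kites with the same diagonals.
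\end{theorem}

In particular, suppose that no crossing of a kite-augmented drawing of $G$ can be avoided by rerouting one edge. Its crossings and its uncrossed edges form a witness, so all such drawings have the same pairs of crossing edges.

The degree bound cannot be relaxed. An extended wheel graph consists of the square of an even cycle and two nonadjacent poles that are joined to all vertices of the cycle. For large $n$ it is 6-connected, and its poles have degree $n-2$. Exchanging the poles gives a second embedding with different kites~\cite{Schumacher,Suzuki}. The pivots in Lemma~\ref{lem:pivot} trace out a part of this graph.

\section{Recognizing Thick Graphs in Linear Time}
\label{sect:five}

By Lemma~\ref{lem:pivot}, it suffices to find a coherent set near each $K_4$. Splittability, however, depends on the whole graph. We therefore contract the distant parts instead of deleting them.

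Let $G$ be thick and 7-degenerate, and let $L_0,L_1,\dots$ be the layers of a breadth-first search. Write $L[i,j]=L_i\cup\dots\cup L_j$, where layers that do not exist are empty. The \emph{window} $H_i$ is obtained from $G$ in two steps.
\begin{enumerate}
\item Contract $L[0,i-5]$, if it is nonempty, to one vertex. Contract each component of the subgraph induced by $\bigcup_{j\geq i+6}L_j$ to one vertex. Remove loops and parallel edges.
\item Delete each edge between two vertices of $L[i-4,i+5]$ that forms a $K_4$ of $G$ with two vertices of a contracted set.
\end{enumerate}
The contracted sets are connected and pairwise nonadjacent. An edge deleted in the second step lies within $L_{i-4}$ or within $L_{i+5}$.

\begin{lemma}\label{lem:window}
\begin{enumerate}[\upshape(i)]
\item All windows can be constructed in $\bigO(n)$ total time.
\item A $K_4$ in $L[i-2,i+3]$ is splittable in $G$ if and only if it is splittable in $H_i$.
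\item If $G$ is kite-augmented 1-planar, then the treewidth of $H_i$ is bounded by an absolute constant.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The components of the subgraph induced by $\bigcup_{k\geq j}L_k$ are found from those for $j+1$ by a search of the edges incident to $L_j$. We process $j$ in decreasing order and store the component of each vertex of $L_j$. The edges to be deleted are read off the list of $K_4$s, sorted by layer. Each vertex, edge, and $K_4$ is handled for a bounded number of windows.

(ii) In either graph, the ends of an edge of the set $F$ in Definition~\ref{def:split} are adjacent to $T$. So they lie in $L[i-3,i+4]$, where $G$ and $H_i$ coincide. In $G$, each contracted set therefore lies entirely in $I$ or entirely in $O$. In $H_i$, the two ends of a deleted edge are adjacent to the same contracted vertex, so they lie on the same side of the partition. Hence the partitions that satisfy (S1) correspond to each other and have the same set $F$. The correspondence preserves (S2), (S3), and the condition $I\neq\{d\}$.

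(iii) Take a witness that consists of kites and edges. In its incidence graph, contract each contracted set $D$ together with the nodes of all members that have at least two vertices in $D$. Regard the resulting edges between $D$ and vertices of $G$ as new members of size two. An edge within $L[i-4,i+5]$ that is no longer covered by a member was deleted in the second step. So we have a witness of a supergraph of $H_i$, and $H_i$ is 1-planar. No edge between different layers was deleted, so $H_i$ has radius at most $11$. Now apply Proposition~\ref{prop:radius}.
\qed
\end{proof}

\begin{theorem}\label{thm:thick}
There is a linear-time algorithm that decides whether a thick graph is kite-augmented 1-planar and, if so, returns the kites of its witnesses.
\end{theorem}
\begin{proof}
Reject $G$ if it is not 7-degenerate. Otherwise list its $K_4$s and construct the windows. For each layer $L_i$, we look for a set $\cY_i$ of candidates in $L[i-3,i+4]$ that is coherent at every $K_4$ in $L[i-2,i+3]$.

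By Lemma~\ref{lem:window}(ii), this condition can be evaluated in $H_i$. We label the layers, represent each edge by a subdivision node, and add for each candidate a node adjacent to the nodes of its two edges. Since the span of a candidate is a clique, bounded treewidth is preserved. Splittability and coherence are MSO properties of this graph, as their definitions quantify only over sets of vertices and over a bounded number of vertices, edges, and candidates. So Proposition~\ref{prop:mso} finds $\cY_i$ in time linear in the size of the window. We reject if the treewidth is too large or if $\cY_i$ does not exist. By Lemma~\ref{lem:window}(iii) and Corollary~\ref{cor:coherent}, neither happens if $G$ is kite-augmented.

Let $\cK$ be the set of all $K_4$s $Q$ that are spanned in $\cY_i$, where $L_i$ is the first layer that meets $Q$. For this $i$, every $K_4$ that meets $N[Q]$ lies in $L[i-2,i+3]$. Suppose that $G$ is kite-augmented. Then we may apply Lemma~\ref{lem:pivot} to $\cY_i$ and the crossing pairs of a kite embedding, and it shows that $\cK$ is the set of kites. We return $\cK$ if $G_\cK$ is planar and reject otherwise. The total time is $\bigO(n)$.
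\qed
\end{proof}

\section{Recognition}
\label{sect:recognition}

Now let $G$ be any 7-degenerate graph. We cut $G$ at separators of size at most four. Seen from one side, the other side of such a separator behaves like a single member of a witness. Reductions of logical properties to highly connected graphs are known in general form~\cite{LRSZ}. Here Theorem~\ref{thm:unique} makes the parts independent of each other.

Take the tree decomposition of Proposition~\ref{prop:lean}, and contract tree edges until no bag is contained in a neighboring bag. This takes linear time and preserves (L). Afterwards there are at most $n$ nodes, and the bags have total size $\bigO(n)$.

Let $st$ be a tree edge with adhesion set $\sigma$. Its \emph{$t$-side} consists of the vertices outside $\sigma$ that occur in bags on the side of $t$. By (L), the nonempty set $\beta_t\setminus\sigma$ lies in one component $D$ of $G-\sigma$, which we call the \emph{main component} of the $t$-side. Applying (L) to the sets $\sigma\setminus\{v\}$ for $v\in\sigma$ shows that $N(D)=\sigma$.

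The \emph{torso} $\tau_t$ is obtained from $G[\beta_t]$ by turning every adhesion set at $t$ into a clique. A path of $G$ that leaves $\beta_t$ and returns does so within one adhesion set. Hence, by (L), every torso with at least six vertices is 5-connected. We call the node $t$ \emph{thick} if $\tau_t$ is thick, and \emph{thin} otherwise. A thin torso has at most 16 vertices, or it is connected and has a vertex that is adjacent to all but at most one of the others. In the second case its radius is at most two.

For a set $\cZ$ of $K_4$s of $G[\beta_t]$, let $\cW_t(\cZ)$ be the family that consists of
\begin{itemize}
\item the adhesion sets at $t$, one for each tree edge,
\item the members of $\cZ$, and
\item the edges of $G[\beta_t]$ that lie in none of these sets.
\end{itemize}
For a set $\cX$ of $K_4$s and $U\subseteq V$, let $\cX[U]$ be the set of members contained in $U$.

Let $\cX$ be a kite system, and fix a planar embedding of $G_\cX$. To \emph{collapse} a side of a tree edge, we contract its main component $D$, together with the nodes of the kites that meet $D$, to a single node. We delete all other vertices of that side and the nodes of the kites that meet them, and we remove parallel edges. The result is a plane graph in which the neighbors of the new node are exactly the vertices of the adhesion set.

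\begin{lemma}\label{lem:torso}
If $\cX$ is a kite system of $G$, then $\cW_t(\cX[\beta_t])$ is a witness of $\tau_t$ for every node $t$.
\end{lemma}
\begin{proof}
At each tree edge $st$, collapse the $s$-side. A kite that is not contained in $\beta_t$ meets $\beta_t$ within an adhesion set. So an edge of $G[\beta_t]$ that lies neither in an adhesion set nor in a member of $\cX[\beta_t]$ is still present. Subdividing these edges and deleting the other remaining edges of $G$ gives the incidence graph.
\qed
\end{proof}

Let $t$ be thick. We apply Theorem~\ref{thm:thick} to $\tau_t$, and we let $\cX_t$ be the set of returned kites that are not adhesion sets at $t$. We check that the members of $\cX_t$ are cliques of $G$, and we compute a planar embedding $B_t$ of the incidence graph of $\cW_t(\cX_t)$. If a step fails, we reject $G$. The embedding $B_t$ gives each adhesion set at $t$ a cyclic order.

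\begin{corollary}\label{cor:forced}
Let $\cX$ be a kite system of $G$ and let $t$ be thick. Then no step fails, $\cX[\beta_t]=\cX_t$, and no adhesion set at $t$ belongs to $\cX$. Every planar embedding of the incidence graph of $\cW_t(\cX_t)$ gives each adhesion set the same cyclic order as $B_t$, up to reversal.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:normal}, the witness of Lemma~\ref{lem:torso} has no repeated member of size four. By Theorem~\ref{thm:unique}, these members are the kites returned for $\tau_t$, and their diagonals are unique. A set of at most three vertices has only one cyclic order up to reversal.
\qed
\end{proof}

We now turn to the thin nodes. Subdivide each tree edge between two thick nodes by a thin node whose bag is the adhesion set. The two new tree edges inherit the sides and the main components. A \emph{patch} is a component $C$ of the tree after removing the thick nodes, and $V_C$ is the union of its bags.

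Each tree edge from $C$ to a thick node $t$, with adhesion set $\sigma$, contributes a \emph{collar}. It consists of a new \emph{hub} adjacent to all vertices of $\sigma$, and of \emph{rim edges} between the vertices of $\sigma$ that are consecutive in the cyclic order given by $B_t$. For a set $\cZ$ of $K_4$s of $G[V_C]$, let $P_C(\cZ)$ be the union of $(G[V_C])_\cZ$ and all collars of $C$. We call $\cZ$ \emph{feasible} for $C$ if $P_C(\cZ)$ is planar.

\begin{lemma}\label{lem:restrict}
If $\cX$ is a kite system of $G$, then $\cX[V_C]$ is feasible for every patch $C$, and
\[
|\cX|=\sum_{t\text{ thick}}|\cX_t|+\sum_C|\cX[V_C]|.
\]
\end{lemma}
\begin{proof}
Fix a planar embedding of $G_\cX$. At each tree edge from $C$ to a thick node $t$, collapse the $t$-side to a hub $h$. Let $\sigma$ be the adhesion set.

We first compare the cyclic orders. If we collapse both sides of this tree edge in $G_\cX$, the two new nodes and $\sigma$ form a plane $K_{2,|\sigma|}$. So the rotations at the two nodes are reverse to each other. The second node is the node of $\sigma$ in the witness of Lemma~\ref{lem:torso} for $t$. By Corollary~\ref{cor:forced}, the rotation at $h$ thus agrees with the order given by $B_t$, up to reversal. We can therefore draw the rim edges next to the edges at $h$ without crossings.

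It remains to consider an edge $uv$ of $(G[V_C])_{\cX[V_C]}$ that is missing from $G_\cX$. It lies in a kite $K\in\cX$ that is not contained in $V_C$. Then $K$ meets the $t$-side of some tree edge from $C$ to a thick node $t$, and $u,v$ lie in its adhesion set $\sigma$. Either $K\subseteq\beta_t$, or $K$ extends beyond another tree edge at $t$, whose adhesion set then contains $u$ and $v$. In both cases a second member of the witness $\cW_t(\cX_t)$ contains $u$ and $v$. By Lemma~\ref{lem:normal}, $uv$ is not a diagonal of $\sigma$, so it is a rim edge. Hence $P_C(\cX[V_C])$ is planar.

Every member of $\cX$ lies in a bag. If it lay in two of the sets $\beta_t$ with $t$ thick and $V_C$, it would equal an adhesion set at a thick node. Corollary~\ref{cor:forced} excludes this, and the formula follows.
\qed
\end{proof}

\begin{lemma}\label{lem:glue}
Suppose that no step fails at a thick node, and let $\cZ_C$ be feasible for each patch $C$. Then the union $\cX$ of all sets $\cX_t$ and $\cZ_C$ is a kite system of $G$.
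\end{lemma}
\begin{proof}
The thick nodes and the patches form a tree. To each of them we attach a plane graph, namely $B_t$ or an embedding of $P_C(\cZ_C)$. Consider a tree edge between $t$ and $C$ with adhesion set $\sigma$. Both graphs contain a node whose neighborhood is $\sigma$, namely $z_\sigma$ and the hub. The rotations at these nodes agree up to reversal. This is clear for $|\sigma|\leq3$, and for $|\sigma|=4$ it holds because the collar is a wheel.

Removing such a node leaves an empty disk whose boundary meets the graph exactly in $\sigma$, in this cyclic order. We cut out the two disks and paste the two spheres together, after reflecting one of them if necessary. Doing so for all tree edges yields a planar graph.

This graph contains the star of every member of $\cX$. Let $uv$ be an edge of $G$ that lies in no member of $\cX$. If $u$ and $v$ lie in some $V_C$, then $uv$ is an edge of $P_C(\cZ_C)$. Otherwise they lie in a thick bag $\beta_t$ and in no common adhesion set at $t$, so $uv$ is a member of $\cW_t(\cX_t)$. Thus the graph contains a subdivision of $G_\cX$.
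\qed
\end{proof}

\begin{algorithm}[tb]
\caption{Recognition of kite-augmented 1-planar graphs.}
\label{alg:main}
\begin{algorithmic}[1]
\Require a graph $G$
\Ensure a smallest kite system of $G$, or $\bot$ if there is none
\If{$G$ is not 7-degenerate} \Return $\bot$ \EndIf
\State compute the tree decomposition, the torsos, and the patches
\ForAll{thick nodes $t$}
  \State compute $\cX_t$ and $B_t$ \Comment{Theorem~\ref{thm:thick}}
  \If{a step fails} \Return $\bot$ \EndIf
\EndFor
\ForAll{patches $C$}
  \State attach the collars and find a smallest feasible set $\cZ_C$ \Comment{Proposition~\ref{prop:mso}}
  \If{the treewidth is too large or no set is feasible} \Return $\bot$ \EndIf
\EndFor
\State \Return the union of all $\cX_t$ and all $\cZ_C$
\end{algorithmic}
\end{algorithm}

We can now prove our main result.

\begin{theorem}\label{thm:main}
There is a deterministic linear-time algorithm that decides whether a graph is kite-augmented 1-planar, that is, a 4-map graph. If it is, the algorithm returns a smallest kite system and a kite-augmented 1-planar drawing with the fewest crossings.
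\end{theorem}
\begin{proof}
We use Algorithm~\ref{alg:main}. For a patch $C$, let $A_C$ consist of $G[V_C]$, the collars, and a star for every $K_4$ of $G[V_C]$. After labeling these parts, the subgraph $P_C(\cZ)$ of $A_C$ is MSO-definable from $\cZ$. Planarity is an MSO property by Kuratowski's theorem. So Proposition~\ref{prop:mso} applies to feasibility.

Suppose that $G$ is kite-augmented. By Lemma~\ref{lem:torso}, all torsos are 1-planar. By Proposition~\ref{prop:radius}, the thin torsos then have bounded treewidth. The graph $A_C$ is a subgraph of a graph obtained by gluing thin torsos along cliques and adding nodes whose neighborhoods are cliques of size at most four. Hence the treewidth of $A_C$ is at most an absolute constant, which we use as the bound in Proposition~\ref{prop:mso}. By Corollary~\ref{cor:forced} and Lemma~\ref{lem:restrict}, the algorithm does not reject.

Conversely, any returned set is a kite system by Lemma~\ref{lem:glue}. It is a smallest one by the formula in Lemma~\ref{lem:restrict}. A planar embedding of $G_\cX$ for the returned set $\cX$ yields the drawing as in Lemma~\ref{lem:equiv}.

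The graphs $G[\beta_t]$ and $G[V_C]$ are built by scanning the at most seven later neighbors of each of their vertices. Each tree edge contributes $\bigO(1)$ further vertices and edges to the torsos and collars. Thus all torsos and all graphs $A_C$ have total size $\bigO(n)$. Each is processed in time linear in its size.
\qed
\end{proof}

\section{Triangulated Graphs and Hole-Free Maps}
\label{sect:triangulated}

The remaining two classes are recognized by counting kites. Consider a 1-planar drawing with $n\geq3$ vertices and $c$ crossings. Replacing the crossings by vertices gives a simple plane graph with $n+c$ vertices and $m+2c$ edges. By Euler's formula,
\begin{equation}\label{eq:euler}
c\geq m-3n+6,
\end{equation}
with equality if and only if the drawing is triangulated. A triangulated drawing is kite-augmented. So a graph is triangulated 1-planar if and only if its smallest kite system has exactly $m-3n+6$ members, and Theorem~\ref{thm:main} gives:

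\begin{corollary}
Triangulated 1-planar graphs can be recognized in linear time, and a triangulated 1-planar drawing can be computed within the same time.
\end{corollary}

Suppose that $G$ is 2-connected and that each of its separation pairs is an edge. Splitting $G$ at these pairs, and giving every part a copy of the edge, yields \emph{pieces} $G_1,\dots,G_r$ that are triangles or 3-connected. Both the hypothesis and the pieces are obtained in linear time from the triconnected components~\cite{HT73}. We use the known characterization of hole-free 4-map graphs in the following form \cite{CGP06,B15}. A graph with $n\geq3$ is a hole-free 4-map graph if and only if it satisfies this hypothesis and each piece has a triangulated 1-planar drawing in which the edges at separation pairs of $G$ are uncrossed.

\begin{corollary}
Hole-free 4-map graphs can be recognized in linear time.
\end{corollary}
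\begin{proof}
We may assume that $G$ satisfies the hypothesis. Let $G_j$ have $n_j$ vertices and $m_j$ edges. Since $\sum_j(n_j-2)=n-2$ and $\sum_j(m_j-1)=m-1$, we have
\[
\sum_{j}(m_j-3n_j+6)=m-3n+5+r.
\]
We show that the required drawings exist if and only if $G$ has a kite system of at most this size. Theorem~\ref{thm:main} decides the latter.

Suppose that the drawings exist, and let $\cX_j$ be the set of kites in the drawing of $G_j$. The graph $(G_j)_{\cX_j}$ remains planar when the edges at separation pairs are added. Gluing planar graphs along single edges preserves planarity. So the union of the sets $\cX_j$ is a kite system, and it has the stated size by~\eqref{eq:euler}.

Conversely, let $\cX$ be a kite system of at most this size. Each member lies in exactly one piece, and we let $\cX_j$ be the set of those in $G_j$. For each separation pair $\{u,v\}$ in $G_j$, the graph $G_\cX$ has a path from $u$ to $v$ outside $(G_j)_{\cX_j}$, and these paths are internally disjoint. Drawing the edges $uv$ along them gives a 1-planar drawing of $G_j$ with at most $|\cX_j|$ crossings in which these edges are uncrossed. Summing~\eqref{eq:euler} over the pieces shows that equality holds for each. Hence all these drawings are triangulated.
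\qed
\end{proof}

\section{Conclusion}
\label{sect:conclusion}

We have lowered the time for recognizing triangulated 1-planar graphs, hole-free 4-map graphs, and 4-map graphs from cubic to linear. The structural reason is that, apart from small graphs and graphs with a nearly universal vertex, the crossings of a 5-connected graph are forced. Each of them can be determined from a bounded number of layers and the connections outside these layers.

The constant in our running time is very large, because we use Korhonen's decomposition and MSO model checking. It is open whether there is a linear-time algorithm that is simple enough to implement. We also leave open whether linear time is possible for triangulated IC-planar and NIC-planar graphs, for which Brandenburg gave cubic-time algorithms~\cite{B18IC}. For these classes the patches are no longer independent, since they compete for shared vertices and edges.

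\end{document}
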